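\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\CSP}{\textsc{CSP}}
\newcommand{\pol}{\mathrm{Pol}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\horn}{\mathrm{Horn}}
\newcommand{\lin}{\mathrm{Lin}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\topic}[1]{\medskip\noindent\underline{{\bf #1}}}

\begin{document}
\title{Sublinear Testing of Constraint Satisfaction via Universal Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em tester} for the constraint satisfaction problem $\CSP(\Gamma)$ knows an instance with $n$ variables and queries an unknown assignment. It must distinguish solutions from assignments that are far from every solution. Chen, Valeriote and Yoshida determined when a constant number of queries is enough, and left open when $o(n)$ queries are enough. In the cases classified so far, the answer has been that $\Gamma$ must have a near-unanimity polymorphism. We show that this is not the answer in general, and we solve the problem for all conservative constraint languages over all finite domains. For such a language, $o(n)$ queries suffice if $\Gamma$ with constants pp-interprets neither Horn satisfiability nor linear equations over a finite abelian group, and otherwise $\Omega(n)$ queries are needed. For arbitrary languages we prove the same lower bound, together with an upper bound of $O(n^{1-\gamma})$ queries, $\gamma>0$, under bounded pathwidth duality. Hence, the classification extends to every finite language if the linear Datalog conjecture is true.
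\end{abstract}

\section{Introduction}

In the {\em constraint satisfaction problem} over a constraint language $\Gamma$, written $\CSP(\Gamma)$, one asks for an assignment that satisfies a given set of constraints from $\Gamma$. Suppose instead that the instance is known and an assignment is proposed. How much of the assignment must be read in order to tell a solution from something that is far from all solutions? The answer depends strongly on $\Gamma$. For 2-SAT, $O(\sqrt n)$ queries suffice, where $n$ is the number of variables~\cite{fischer}, while 3-SAT and linear equations require $\Omega(n)$ queries~\cite{bhr}. Bhattacharyya and Yoshida~\cite{by} classified the Boolean languages, and Yoshida~\cite{yoshida} classified the list homomorphism problems for undirected graphs. For general finite domains, Chen, Valeriote and Yoshida~\cite{cvy} characterized the languages that can be tested with a constant number of queries. They left open which languages can be tested with a {\em sublinear} number of queries.

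The known results suggest an answer. In both~\cite{by} and~\cite{yoshida}, the sublinear cases are exactly those with a {\em near-unanimity polymorphism}. Moreover, Chen et al.\ proved that this is the borderline, for one-sided error and all finite domains, in the variant $\exists\CSP(\Gamma)$. In that variant an instance may contain existentially quantified variables, which are not counted in $n$ and cannot be queried. Their lower bound uses primitive positive definitions with a very large number of such variables, and so it does not carry over to $\CSP(\Gamma)$.

A similar difficulty arises in the study of exponential running times, and Jonsson, Lagerkvist and Roy~\cite{jlr} deal with it as follows. When the resource is the number of variables, they treat quantified variables as ordinary arguments. They apply pp-interpretations only to sparse instances, so that the number of variables stays linear. For languages containing all unary relations, they use unary constraints to cut the relations involved down to a few tuples. Our lower bound uses the first two of these steps. We study testing, which is not considered in~\cite{jlr}, and find that removing the quantifiers moves the borderline.

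Call $\Gamma$ {\em rich} if, together with the constants, it pp-interprets Horn satisfiability or linear equations over a nontrivial finite abelian group. After the definitions in Section~\ref{sec:prelim}, we consider arbitrary languages in Section~\ref{sec:general}. Rich languages require $\Omega(n)$ queries. This bound is built from the hard instances of~\cite{bhr,by}, and we include a proof but claim little novelty for it. The new result of the section is that $O(n^{1-\gamma})$ queries suffice, for some $\gamma>0$, whenever $\Gamma$ with constants has {\em bounded pathwidth duality}. This class contains all languages with a near-unanimity polymorphism~\cite{bkw}, and it is strictly larger. Thus $\CSP(\Gamma)$ and $\exists\CSP(\Gamma)$ have different classifications. The {\em linear Datalog conjecture} of Larose and Tesson~\cite{lt} says that every language that is not rich has this duality, and under the conjecture our two bounds cover all languages.

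In Section~\ref{sec:conservative} we dispense with the conjecture for {\em conservative} languages, which include all languages where the values of individual variables may be restricted arbitrarily. We prove that a conservative $\CSP(\Gamma)$ can be tested with $o(n)$ queries if and only if $\Gamma$ is not rich, and that this can be checked on the two-element subsets of the domain. This extends the sublinear-versus-linear borderline of~\cite{yoshida} from graphs to conservative languages of any arity. For languages that are not conservative, our classification remains conditional.

The tester itself is the natural one, and testers of this kind appear in~\cite{fischer,by,cvy}: query a random set of variables, and check that the answers extend to a solution. The difficulty lies in the analysis. With a near-unanimity polymorphism, every partial assignment that fails to extend has a part of bounded size that fails to extend. Without one, this is false. Instead, we prove that if a random sample extends with constant probability, then the entire assignment can be repaired by changing a {\em bounded} number of variables. This depends on the fact that every variable can be sampled, including those that a primitive positive definition would hide.

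\section{Preliminaries}
\label{sec:prelim}

\noindent\underline{{\bf Languages and instances.}}
A {\em constraint language} $\Gamma$ is a finite set of relations over a finite domain $D$. We let $r\geq 1$ be an upper bound on their arities, and we write $\Gamma^c$ for $\Gamma$ together with all constant relations $\{d\}$, $d\in D$. An instance $I$ of $\CSP(\Gamma)$ consists of a set $V$ of variables and a set of constraints $R(x_1,\dots,x_k)$ with $R\in\Gamma$. The set $\{x_1,\dots,x_k\}$ is the {\em scope} of the constraint. A {\em solution} is a map $V\to D$ that satisfies all constraints. A partial assignment {\em extends} if it is a restriction of a solution.

\topic{Primitive positive definitions and interpretations.}
A relation is {\em pp-definable} in $\Gamma$ if it can be defined from $\Gamma$ and equality using conjunction and existential quantification. A {\em pp-interpretation} in $\Gamma$ of a language $\Delta$ over $E$ is a surjection $\phi\colon F\to E$, where $F\subseteq D^k$, such that $F$ and the preimages under $\phi$ of equality and of all relations in $\Delta$ are pp-definable in $\Gamma$. Let $\horn$ be the Boolean language consisting of $x\wedge y\to z$ and the two constants. For a finite abelian group $G$, let $\lin_G$ consist of $x+y=z$ and all constants.

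\begin{definition}
A language $\Gamma$ is {\em rich} if $\Gamma^c$ pp-interprets $\horn$, or $\lin_G$ for some nontrivial finite abelian group $G$. It is {\em conservative} if every subset of $D$ is pp-definable in $\Gamma^c$.
\end{definition}

\topic{Polymorphisms.}
An operation on $D$ is a {\em polymorphism} of $\Gamma$ if, applied componentwise, it preserves each relation of $\Gamma$. It then maps solutions of any instance to solutions. The set of polymorphisms is denoted by $\pol(\Gamma)$. A nonempty relation is pp-definable in $\Gamma$ exactly when $\pol(\Gamma)$ preserves it~\cite{bkkr,geiger}. All operations in $\pol(\Gamma^c)$ are idempotent, and if $\Gamma$ is conservative then they always return one of their arguments. A {\em near-unanimity} operation has arity at least three and returns $d$ whenever all but at most one of its arguments equal $d$.

\topic{Testing.}
We use the model of~\cite{by,cvy}. A {\em tester} is a randomized algorithm that is given an instance with $n$ variables, weights $\omega\colon V\to[0,1]$ summing to $1$, and a number $\varepsilon\in(0,1)$. It has query access to an assignment $f\colon V\to D$. The assignment is {\em $\varepsilon$-far} if every solution differs from it on a set of weight greater than $\varepsilon$. The tester must accept solutions, and reject $\varepsilon$-far assignments, with probability at least $2/3$. Only queries are counted. A tester is {\em one-sided} if it always accepts solutions, and {\em non-adaptive} if its queries do not depend on earlier answers. We say that $\CSP(\Gamma)$ is {\em sublinear} if for each fixed $\varepsilon$ it has a tester making $o(n)$ queries.

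\topic{Pathwidth duality.}
An {\em unfolding} of an instance $I$ is an instance $O$ with a map $h$ from its variables to those of $I$ that sends constraints to constraints. A language has {\em bounded pathwidth duality} if there is a bound such that every unsatisfiable instance has an unsatisfiable unfolding whose pathwidth is within that bound. This is equivalent to the expressibility of unsatisfiability in linear Datalog~\cite{dalmau}. The following conjecture is usually stated for languages whose variety omits the unary, affine and semilattice types. These are the languages that are not rich, see~\cite{lt}.

\begin{conjecture}[\cite{lt}]\label{conj}
If $\Gamma$ is not rich, then $\Gamma^c$ has bounded pathwidth duality.
\end{conjecture}

\section{Linear and Sublinear Query Complexity}
\label{sec:general}

We begin with the lower bound, which is proved in Appendix~\ref{app}. As in~\cite{jlr}, the proof applies a pp-interpretation to a sparse instance and keeps all quantified variables. One must then check that querying these variables does not help the tester.

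\begin{theorem}\label{thm:lower}
If $\Gamma$ is rich, then for some $\varepsilon>0$ every tester for $\CSP(\Gamma)$ makes $\Omega(n)$ queries, even if it is adaptive and has two-sided error.
\end{theorem}

The rest of the section concerns upper bounds. In Section~\ref{sec:repair} we reduce testing to a combinatorial statement about repairs, and in Section~\ref{sec:path} we prove this statement under pathwidth duality.

\subsection{Robust Assignments and Repairs}
\label{sec:repair}

A {\em $\delta$-sample} is a random set $X$ containing each variable independently with probability $\delta$. Fix an instance, an assignment $f$, and $\delta\in(0,1/2]$. For a partial assignment $\sigma$ and a set $Z\subseteq V$, let $\sigma+Z$ be the partial assignment obtained from $\sigma$ by giving each $x\in Z\setminus\dom(\sigma)$ the value $f(x)$.

\begin{definition}
A partial assignment $\sigma$ is {\em $t$-robust} if $\sigma+X$ extends with probability at least $e^{-t}$, where $X$ is a $\delta$-sample. A function $M\colon(0,1/2]\to\{1,2,\dots\}$ is a {\em repair bound} for $\Gamma$ if the following holds for every instance of $\CSP(\Gamma)$ and all $f$ and $\delta$: each $2$-robust $\sigma$ extends to a solution that differs from $f$ on at most $M(\delta)$ variables outside $\dom(\sigma)$.
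\end{definition}

The point is that $M$ does not depend on the size of the instance.

\begin{lemma}\label{lem:tester}
If $M$ is a repair bound for $\Gamma$, then for every $\delta\in(0,1/2]$ there is a one-sided non-adaptive tester for $\CSP(\Gamma)$ making at most $10\delta n+M(\delta)/\varepsilon$ queries. In particular, $\CSP(\Gamma)$ is sublinear.
\end{lemma}

\begin{proof}
Let $W$ be the set of variables of weight greater than $\varepsilon/M(\delta)$, so that $|W|\leq M(\delta)/\varepsilon$. Draw a $\delta$-sample $X$, and accept if $|X|>10\delta n$. Otherwise query $W\cup X$, and accept exactly when the answers extend. Solutions are always accepted.

If $f|_W$ is $2$-robust, then some solution differs from $f$ on at most $M(\delta)$ variables, each of weight at most $\varepsilon/M(\delta)$, so $f$ is not $\varepsilon$-far. Hence an $\varepsilon$-far assignment is accepted with probability less than $e^{-2}+1/10<1/3$. For the last statement, let $\delta$ tend to $0$ sufficiently slowly as $n$ grows.
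\end{proof}

The next lemma holds for instances over any language.

\begin{lemma}\label{lem:cover}
Let $\sigma$ be $t$-robust with domain $W$.
\begin{enumerate}
\item For every $Y\subseteq V\setminus W$, some extension of $\sigma$ to $W\cup Y$ is $(t+|Y|\ln|D|)$-robust.
\item Let $\ell\geq1$, $m=\lceil (t+1)/\delta^\ell\rceil$ and $t'=t+1+\ln m$. There is a set $Y\subseteq V\setminus W$ with $|Y|\leq\ell m$ such that $\sigma+Z$ is $t'$-robust for every $Z\subseteq V\setminus(W\cup Y)$ with $|Z|\leq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a solution $s$ extends $\sigma+X$, then it also extends $s|_{W\cup Y}+X$. There are $|D|^{|Y|}$ possibilities for $s|_{W\cup Y}$, which gives the first part.

For the second part, call $Z\subseteq V\setminus W$ bad if $|Z|\leq \ell$ and $\sigma+Z$ is not $t'$-robust. Bad sets are nonempty. Suppose that there are $m$ disjoint bad sets. If $\sigma+X$ extends, then either $X$ contains none of them, or $(\sigma+Z)+X$ extends for one of them. Hence $\sigma+X$ extends with probability at most
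\[(1-\delta^\ell)^m+me^{-t'}\leq 2e^{-t-1}<e^{-t},\]
a contradiction. Take $Y$ to be the union of a maximal family of disjoint bad sets.
\end{proof}

\subsection{Languages with Bounded Pathwidth Duality}
\label{sec:path}

Let $\rho$ be a partial assignment of $I$, and let $(O,h)$ be an unfolding. A variable $u$ of $O$ is {\em fixed} if $h(u)\in\dom(\rho)$, and {\em free} otherwise.

\begin{definition}
The partial assignment $\rho$ is {\em $k$-refutable} if there is an unfolding $(O,h)$ with the following two properties.
\begin{enumerate}
\item No solution of $O$ gives every fixed variable $u$ the value $\rho(h(u))$.
\item There is a nonempty sequence of {\em bags}, each a set of at most $k$ free variables, such that the bags containing any given variable are consecutive, and the free variables of any given constraint lie together in some bag.
\end{enumerate}
\end{definition}

Every extension of a $k$-refutable partial assignment is $k$-refutable. A partial assignment is $0$-refutable exactly when it violates a constraint whose scope lies in its domain. If $\Gamma^c$ has bounded pathwidth duality, then there is a constant $k_0$ such that every partial assignment that does not extend is $k_0$-refutable. To see this, apply the duality to $I$ together with the constant constraints describing $\rho$.

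\begin{lemma}\label{lem:cut}
Let $\rho$ be $k$-refutable, $k\geq1$, and let $Y\subseteq V\setminus\dom(\rho)$. There is a set $Z\subseteq V\setminus(\dom(\rho)\cup Y)$ with $|Z|\leq 2k$ such that $(\rho+Z)\cup\tau$ is $(k-1)$-refutable for every $\tau\colon Y\to D$.
\end{lemma}

\begin{proof}
Take a witnessing unfolding, and add an empty bag at each end of the sequence. Assign each constraint to a bag containing its free variables. Call a bag {\em outer} if $h$ maps none of its variables into $Y$. For two outer bags $B,B'$ with no outer bag between them, form the {\em piece} consisting of the constraints assigned to the bags from $B$ to $B'$, inclusive. A free variable that occurs in this piece and also in another piece lies in $B\cup B'$.

Suppose that each piece had a solution with value $\rho(h(u))$ on the fixed variables $u$ and value $f(h(u))$ on the variables $u\in B\cup B'$. These solutions would combine to a solution of $O$, contrary to its choice. Hence some piece has no such solution. Let $Z=h(B\cup B')$ for this piece.

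With respect to $(\rho+Z)\cup\tau$, all variables of $B$ and $B'$ are fixed, and so is at least one variable of each bag between them. After deleting the fixed variables from the bags, the piece witnesses $(k-1)$-refutability.
\end{proof}

\begin{lemma}\label{lem:path}
For every $k\geq 0$ there is a polynomial $g_k$, depending only on $k$, $r$ and $|D|$, with the following property. If $\sigma$ is $t$-robust with domain $W$, then there is a set $U\subseteq V\setminus W$ with $|U|\leq g_k(t,1/\delta)$ such that $\sigma+(V\setminus U)$ is not $k$-refutable.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, let $U$ be the set given by Lemma~\ref{lem:cover}(2) with $\ell=r$. If the scope $Z$ of a constraint avoids $U$, then $\sigma+Z$ extends, so the constraint is satisfied.

Let $k\geq1$, and let $Y_0$ and $t'$ be given by Lemma~\ref{lem:cover}(2) with $\ell=2k$. Put $t''=t'+|Y_0|\ln|D|$. For each $Z\subseteq V\setminus(W\cup Y_0)$ with $|Z|\leq2k$, Lemma~\ref{lem:cover}(1) gives a $t''$-robust extension $\sigma_Z$ of $\sigma+Z$ to $W\cup Z\cup Y_0$. By induction there is a set $U_Z$, disjoint from $\dom(\sigma_Z)$ and of size at most $g_{k-1}(t'',1/\delta)$, such that $\sigma_Z+(V\setminus U_Z)$ is not $(k-1)$-refutable. Define
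\[Y_{i+1}=Y_i\cup\bigcup\{U_Z\mid Z\subseteq Y_i\setminus Y_0,\ |Z|\leq2k\}\qquad(0\leq i\leq 2k),\]
and let $U=Y_{2k+1}$. Since $|Y_{i+1}|\leq|Y_i|+(|Y_i|+1)^{2k}g_{k-1}(t'',1/\delta)$, the size of $U$ is bounded by a polynomial in $t$ and $1/\delta$.

Assume that $\rho=\sigma+(V\setminus U)$ is $k$-refutable. Lemma~\ref{lem:cut}, applied with $Y_0$, gives a set $Z\subseteq U\setminus Y_0$ of size at most $2k$. It misses one of the $2k+1$ sets $Y_{i+1}\setminus Y_i$. For this $i$, let $Z'=Z\cap Y_i$ and $\tau=\sigma_{Z'}|_{Y_0}$. We have $U_{Z'}\subseteq Y_{i+1}$, whereas $Z\setminus Z'$ and $V\setminus U$ are disjoint from $Y_{i+1}$. Therefore $\sigma_{Z'}+(V\setminus U_{Z'})$ is an extension of $(\rho+Z)\cup\tau$. The latter is $(k-1)$-refutable, and this contradicts the choice of $U_{Z'}$.
\end{proof}

\begin{theorem}\label{thm:path}
If $\Gamma^c$ has bounded pathwidth duality, then there is $\gamma>0$ such that $\CSP(\Gamma)$ has a one-sided non-adaptive tester making $O(n^{1-\gamma}/\varepsilon)$ queries.
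\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:path} with $k=k_0$ and $t=2$. The partial assignment $\sigma+(V\setminus U)$ extends, so $\Gamma$ has a repair bound $M(\delta)=O(\delta^{-a})$ for some constant $a\geq 1$. Use Lemma~\ref{lem:tester} with $\delta=n^{-1/(a+1)}$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:path} give a conditional classification of all languages.

\begin{corollary}
Assume Conjecture~\ref{conj}. If $\Gamma$ is rich, then testing $\CSP(\Gamma)$ requires $\Omega(n)$ queries for some fixed $\varepsilon$. Otherwise $O(n^{1-\gamma}/\varepsilon)$ queries suffice for some $\gamma>0$.
\end{corollary}

No conjecture is needed to see that near-unanimity is not the borderline.

\begin{example}\label{ex}
Let $D=\{0,1,2,3\}$, and let $\Gamma$ consist of all unary relations together with
\[R=\bigl(\{0,1\}\times\{2,3\}\times\{2,3\}\bigr)\setminus\{(1,3,2)\}.\]
The constraint $R(x,u,v)$ says that $u=3$ implies $v=3$ provided that the switch $x$ has value $1$. A chain of $k$ such constraints, from a variable with value $3$ to a variable with value $2$, pp-defines $\{0,1\}^k\setminus\{(1,\dots,1)\}$ on its switches. No $k$-ary near-unanimity operation preserves this relation. Hence $\Gamma$ has no near-unanimity polymorphism, and by~\cite{cvy} one-sided testing of $\exists\CSP(\Gamma)$ requires a linear number of queries.

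To solve an instance, restrict each variable according to its unary constraints and its positions in $R$-constraints, set the switches to $0$ where possible, and propagate the value $3$. This fails only if some variable has no permitted value, or if a chain of switches forced to $1$ leads from a forced $3$ to a forced $2$. Both cases give unfoldings of bounded pathwidth. By Theorem~\ref{thm:path}, $\CSP(\Gamma)$ can be tested with $O(n^{1-\gamma}/\varepsilon)$ queries.
\end{example}

\section{The Classification of Conservative Languages}
\label{sec:conservative}

We now prove the classification for conservative languages without assuming Conjecture~\ref{conj}. Throughout Sections~\ref{sec:countable} and~\ref{sec:pairs}, $\Gamma$ is conservative and satisfies the following condition, where a two-element set is identified with $\{0,1\}$.
\begin{itemize}
\item[$(*)$] On each two-element subset of $D$, some operation in $\pol(\Gamma^c)$ acts as the majority operation, as $x\wedge(y\vee z)$, or as $x\vee(y\wedge z)$.
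\end{itemize}
The word polymorphism refers to $\pol(\Gamma^c)$. In Section~\ref{sec:countable} we pass to countable instances, where a bounded repair becomes a finite repair, and we reduce the problem to changing a single variable. In Section~\ref{sec:pairs} we solve the single-variable problem, and in Section~\ref{sec:finite} we return to finite instances.

\subsection{Countable Instances}
\label{sec:countable}

A {\em countable instance} has at most countably many variables, and its constraints use relations of arity at most $r$ that are preserved by $\pol(\Gamma^c)$. This class of relations contains all unary relations and is closed under fixing arguments to constants. For a partial assignment $\tau$, let $J[\tau]$ be the instance $J$ with the constant constraints describing $\tau$ added.

Two assignments agree {\em cofinitely} on a set if they differ on only finitely many of its elements. If they agree cofinitely on the set of all variables, then each is a {\em finite modification} of the other.

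\begin{definition}
An assignment $f$ is {\em robust for $J$} if there is $\delta>0$ such that, with positive probability over a $\delta$-sample $X$, some solution of $J$ agrees with $f$ cofinitely on $X$. A pair $(b,c)\in D^2$ is {\em repairable} if the following holds for every countable instance $J$, solution $f$ of $J$, and variable $w$ with $f(w)=b$: if $f$ is robust for $J[w\mapsto c]$, then some finite modification of $f$ is a solution of $J[w\mapsto c]$. We write $\G$ for the set of repairable pairs.
\end{definition}

Clearly $(b,b)\in\G$ for all $b$. Once the finite sets of exceptions are specified, K\H{o}nig's lemma shows that the event in this definition is closed. The event is therefore a countable union of closed sets, and the same applies to the similar events below. It is not affected by finite changes to $X$, so by Kolmogorov's zero-one law it has probability $1$ as soon as its probability is positive. It then has probability $1$ for all smaller $\delta$ as well. Note also that robustness is preserved by finite modifications of $f$.

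In the next lemma, $f$ need not be a solution.

\begin{lemma}\label{lem:reduce}
Let $J$ be a countable instance and $f$ an assignment. Suppose that for some $\delta>0$, with positive probability over a $\delta$-sample $X$, there is a solution $s$ that agrees with $f$ cofinitely on $X$ and satisfies $(f(x),s(x))\in\G$ for all but finitely many $x$. Then some finite modification of $f$ is a solution of $J$.
\end{lemma}

\begin{proof}
There are countably many finite sets of variables. Hence there is a finite set $W_0$ such that, with positive probability, $s$ can be chosen with $(f(x),s(x))\in\G$ for all $x\notin W_0$. Add to $J$ the unary constraint $x\in\{c\mid(f(x),c)\in\G\}$ for every $x\notin W_0$. Then $f$ is still robust for $J$.

We construct finite sets $W_0\subseteq W_1\subseteq\dots\subseteq W_{r+1}$ and an assignment $\tau$ of $W_{r+1}$ such that $f$ is robust for $J[\tau]$ and the following holds for $0\leq i\leq r$:
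\begin{equation}\label{eq:shell}
\text{\parbox{0.8\textwidth}{every constraint whose scope misses $W_{i+1}\setminus W_i$ is satisfied by the assignment $f_i$ that equals $\tau$ on $W_i$ and $f$ elsewhere.}}
\end{equation}
Given $W_i$, there are finitely many ways to extend $\tau$ to $W_i$, and one of them keeps $f$ robust for $J[\tau]$. Consider the sets $S\setminus W_i$, where $S$ is the scope of a constraint violated by $f_i$. Each has at most $r$ elements, and every solution of $J[\tau]$ differs from $f$ somewhere in each of them. If there were an infinite family of pairwise disjoint such sets, a sample would almost surely contain infinitely many of them, contrary to robustness. Thus there is a finite maximal family of disjoint such sets. Adding its union to $W_i$ gives $W_{i+1}$. Finally, extend $\tau$ to $W_{r+1}$ in the same way as before.

Every scope misses one of the $r+1$ sets $W_{i+1}\setminus W_i$. For each constraint, choose such an $i$ and replace its variables from $W_i$ by their values under $\tau$. Add the unary constraint $x\in\{f(x),\tau(x)\}$ for each $x\in W_{r+1}$, and call the result $J'$. The instances $J'[\tau]$ and $J[\tau]$ have the same solutions. By~\eqref{eq:shell}, $f$ is a solution of $J'$. The variables of $W_0$ occur only in the new unary constraints, so $h_0=f_0$ is a solution of $J'$ as well.

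Write $W_{r+1}\setminus W_0=\{w_1,\dots,w_m\}$. Since $J[\tau]$ has a solution, $(f(w_j),\tau(w_j))\in\G$ for each $j$. Let $J_j$ be $J'$ with $W_0\cup\{w_1,\dots,w_j\}$ fixed according to $\tau$. Suppose that $h_{j-1}$ is a solution of $J_{j-1}$ and a finite modification of $f$. By the new unary constraints, $h_{j-1}(w_j)$ is $f(w_j)$ or $\tau(w_j)$, so the pair $(h_{j-1}(w_j),\tau(w_j))$ is repairable. Moreover, $h_{j-1}$ is robust for $J_j$, because every solution of $J[\tau]$ is a solution of $J_j$. Hence $J_j$ has a solution $h_j$ that is a finite modification of $f$. The assignment $h_m$ is a solution of $J$.
\end{proof}

\subsection{All Pairs Are Repairable}
\label{sec:pairs}

We first construct one polymorphism that behaves well on a given set of pairs. The minimal choice in the proof is in the spirit of the minimal sets of tame congruence theory~\cite{hm}.

\begin{lemma}\label{lem:q}
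Let $\N$ be a nonempty set of ordered pairs of distinct elements of $D$. There are a pair $(b,c)\in\N$ and a ternary polymorphism $q$ such that
\[q(c,c,b)=c\qquad\text{and}\qquad q(y,x,x)=q(x,y,x)=x\ \text{ for all }(x,y)\in\N.\]
\end{lemma}

\begin{proof}
For a binary polymorphism $\mu$, let $K(\mu)=\{(x,y)\in\N\mid\mu(y,x)=y\}$. On the other pairs of $\N$ we have $\mu(y,x)=x$. The polymorphism $\mu''(y,x)=\mu'(\mu(y,x),x)$ satisfies $K(\mu'')=K(\mu)\cap K(\mu')$. Choose $\mu$ such that $K(\mu)$ is nonempty and minimal under inclusion. This is possible, since $K(\mu)=\N$ for the first projection. Every set $K(\mu')$ then contains $K(\mu)$ or is disjoint from it.

Pick $(b,c)\in K(\mu)$, and identify $b$ with $0$ and $c$ with $1$. By $(*)$ there is a polymorphism $q_0(y,z,x)$ that acts on $\{b,c\}$ as majority, as $y\wedge z$, or as $x\vee(y\wedge z)$. In each case $q_0(c,c,b)=c$ and $q_0(c,b,b)=q_0(b,c,b)=b$. By the choice of $\mu$, it follows that $q_0(y,x,x)=q_0(x,y,x)=x$ for all $(x,y)\in K(\mu)$.

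Define $q(y,z,x)=\mu(q_0(y,z,x),x)$. Then $q(c,c,b)=\mu(c,b)=c$, and the required equations hold on $K(\mu)$. If $(x,y)\in\N\setminus K(\mu)$, then $q_0(y,x,x)$ and $q_0(x,y,x)$ lie in $\{x,y\}$, and $\mu(\cdot,x)$ maps both $x$ and $y$ to $x$.
\end{proof}

The next lemma is the central step. We will have finitely many solutions, each of which agrees with the given assignment on one part of the variables, and we use $q$ to merge the parts one at a time. A merge does not preserve agreement with the given assignment itself. It gives agreement with another assignment, obtained from the given one by changes along repairable pairs. Lemma~\ref{lem:reduce} then allows us to undo these changes.

\begin{lemma}\label{lem:all}
$\G=D^2$.
\end{lemma}

\begin{proof}
Assume that $\N=D^2\setminus\G$ is nonempty, and take $(b,c)$ and $q$ from Lemma~\ref{lem:q}. We will show that $(b,c)$ is repairable. Let $\mu_1(y,x)=q(y,x,x)$ and $\mu_2(y,x)=q(x,y,x)$. For $i\in\{1,2\}$ we have $\mu_i(c,b)=b$. Since $\mu_i(y,x)\in\{x,y\}$, we also have, for all $x,y\in D$,
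\begin{gather}
(x,\mu_i(y,x))\in\G,\label{eq:good}\\
\mu_i(\mu_i(y,x),x)=\mu_i(y,x)=\mu_i(y,\mu_i(y,x)).\label{eq:idem}
\end{gather}

Let $f^*$ be a solution of a countable instance $J$ with variable set $V$. Assume that $f^*(w)=b$ and that $f^*$ is robust for $J[w\mapsto c]$. Call the solutions of $J[w\mapsto c]$ {\em targets}. Choose $\delta>0$ such that almost surely some target agrees with $f^*$ cofinitely on a $2\delta$-sample. From now on, $X$ and $X'$ denote $\delta$-samples. A set $Z\subseteq V$ is {\em $f$-avoidable} if almost surely some target agrees with $f$ cofinitely on $Z\cup X$.

Partition $V$ uniformly at random into $m=\lceil1/\delta\rceil$ parts. The union of one part and an independent sample $X$ is itself a sample, of rate at most $2\delta$. By Fubini's theorem there is a fixed partition $Z_1,\dots,Z_m$ of $V$ into $f^*$-avoidable sets.

\medskip\noindent
{\em Claim.} Let $0\leq j\leq m$ and $i\in\{1,2\}$, and put $Z=V\setminus(Z_1\cup\dots\cup Z_j)$. Let $f$ be a solution of $J$ such that $f(w)=b$ and $Z_1,\dots,Z_j$ are $f$-avoidable. Suppose that almost surely there is a target $g$ that agrees with $f$ cofinitely on $X$ and agrees with $\mu_i(g,f)$ cofinitely on $Z$. Then some target is a finite modification of $f$.

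\medskip
For $j=m$ the set $Z$ is empty and $f^*$ satisfies the hypotheses, so the claim implies the lemma. We prove it by induction on $j$. If $j=0$, then $Z=V$, and by~\eqref{eq:good} we may apply Lemma~\ref{lem:reduce} to $J[w\mapsto c]$ and $f$.

Let $j\geq1$. We may assume that $i=1$, since the other case is obtained by exchanging the first two arguments of $q$. Fix a sample $X$ for which $g$ exists, and put
\[f'=\mu_1(g,f).\]
This is a solution of $J$ with $f'(w)=\mu_1(c,b)=b$. We verify the hypotheses of the claim for $j-1$, the index $2$, and $f'$.

If $s$ is a target, then so is $\mu_1(g,s)$, and it agrees with $f'$ wherever $s$ agrees with $f$. Hence $Z_1,\dots,Z_j$ are $f'$-avoidable. In particular, for a fresh sample $X'$ there is almost surely a target $s$ that agrees with $f'$ cofinitely on $Z_j\cup X'$. Put
\[g'=q(g,s,f').\]
This is a target, since $q(c,c,b)=c$. We consider two kinds of variables.
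\begin{itemize}
\item At a variable where $s=f'$, we have $g'=\mu_1(g,f')=f'$ by the second equation in~\eqref{eq:idem}. Consequently $g'=\mu_2(g',f')$ at this variable. This covers all but finitely many variables of $Z_j\cup X'$.
\item At a variable where $g=f'$, we have $g'=\mu_2(s,f')$. Consequently $g'=\mu_2(g',f')$ by the first equation in~\eqref{eq:idem}. By the hypothesis on $g$, this covers all but finitely many variables of $Z$.
\end{itemize}
Thus $g'$ agrees with $f'$ cofinitely on $X'$, and with $\mu_2(g',f')$ cofinitely on $Z\cup Z_j$. By induction, some target $h$ is a finite modification of $f'$.

Now $f'$ equals $f$ wherever $g$ does, so $h$ agrees with $f$ cofinitely on $X$. By~\eqref{eq:good}, $(f(x),h(x))\in\G$ for all but finitely many $x$. We have found such a target $h$ for almost every $X$. Lemma~\ref{lem:reduce}, applied to $J[w\mapsto c]$ and $f$, now proves the claim.
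\end{proof}

\subsection{Finite Instances}
\label{sec:finite}

It remains to turn finite repairs of countable instances into bounded repairs of finite instances. This is a compactness argument. Some care is needed, because a variable may occur in arbitrarily many constraints.

\begin{lemma}\label{lem:compact}
Every conservative language satisfying $(*)$ has a repair bound.
\end{lemma}

\begin{proof}
Assume otherwise. Then for some fixed $\delta$ there are instances $I_\nu$, assignments $f_\nu$ and $2$-robust partial assignments $\sigma_\nu$, for $\nu=1,2,\dots$, such that every solution extending $\sigma_\nu$ differs from $f_\nu$ on more than $\nu$ variables outside $\dom(\sigma_\nu)$. Substitute $\sigma_\nu$ into the constraints and delete its domain. Then the empty assignment is $2$-robust, and all relations come from the finite set obtained from $\Gamma$ by fixing arguments.

For each $\nu$ we define sets of variables $\emptyset=V_0\subseteq V_1\subseteq\cdots$. Let $t_j=|V_j|\ln|D|+j+5$, and call $\tau\colon V_j\to D$ {\em likely} if it is $t_j$-robust. Obtain $V_{j+1}$ from $V_j$ by adding, for each likely $\tau$, the set $Y$ from Lemma~\ref{lem:cover}(2) with $\ell=r$. The size of $V_j$ is bounded independently of $\nu$.

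If the scope of a constraint misses $V_{j+1}\setminus V_j$, then its {\em $j$-trace} is the constraint obtained by replacing each variable outside $V_j$ with its value under $f_\nu$. By the choice of $V_{j+1}$, every likely assignment of $V_j$ satisfies all $j$-traces. The probability that some solution agrees with $f_\nu$ on $X$ and has a restriction to some $V_j$ that is not likely is at most
\[\sum_{j\geq0}|D|^{|V_j|}e^{-t_j}=\sum_{j\geq0}e^{-j-5}<0.02.\]
Hence, with probability at least $e^{-2}-0.02>0.1$, some assignment agrees with $f_\nu$ on $X$ and satisfies all $j$-traces for all $j$.

Name the variables so that $V_j=\{1,\dots,|V_j|\}$. For each $j$ there are finitely many possibilities for $V_j$, the restriction of $f_\nu$ to $V_j$, and the set of $j$-traces. By passing to a diagonal subsequence, we may assume that for each $j$ these data are eventually independent of $\nu$. Their eventual values define an assignment $f$ of $\bigcup_jV_j$ and a countable instance $J$ consisting of all traces.

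For each $j$, with probability at least $0.1$, some assignment of $V_j$ agrees with $f$ on $X\cap V_j$ and satisfies the $i$-traces for all $i\leq j$. These events decrease with $j$. By K\H{o}nig's lemma, with probability at least $0.1$ some solution of $J$ agrees with $f$ on $X$. Lemmas~\ref{lem:reduce} and~\ref{lem:all} therefore give a solution $h$ of $J$ that equals $f$ outside some $V_j$.

Take $\nu$ so large that the data up to level $j+r+1$ have reached their eventual values and $\nu>|V_j|$. Let $h_\nu$ equal $h$ on $V_j$ and $f_\nu$ elsewhere. The scope of any constraint of $I_\nu$ misses $V_{i+1}\setminus V_i$ for some $i$ with $j\leq i\leq j+r$. Its $i$-trace is a constraint of $J$, so it is satisfied by $h$. Since $h_\nu$ equals $h$ on $V_i$ and $f_\nu$ elsewhere, $h_\nu$ satisfies the original constraint. Thus $h_\nu$ is a solution that differs from $f_\nu$ on fewer than $\nu$ variables, a contradiction.
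\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
For a conservative constraint language $\Gamma$ over a finite domain, the following are equivalent.
\begin{enumerate}
\item $\CSP(\Gamma)$ is sublinear.
\item $\Gamma$ is not rich.
\item $\Gamma$ satisfies $(*)$.
\end{enumerate}
If these conditions hold, then the tester can be taken to be one-sided and non-adaptive. If they fail, then for some $\varepsilon>0$ every tester makes $\Omega(n)$ queries.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lower} shows that (1) implies (2), and it gives the lower bound. Lemmas~\ref{lem:compact} and~\ref{lem:tester} show that (3) implies (1), with a one-sided non-adaptive tester.

Assume that (3) fails on a two-element set $B$. The restrictions of $\pol(\Gamma^c)$ to $B$ form an idempotent Boolean clone. By Post's classification~\cite{post}, an idempotent Boolean clone containing none of the three operations in $(*)$ consists only of conjunctions, only of disjunctions, or only of affine operations. After suitably naming the elements of $B$, it therefore preserves $\horn$ or $\lin_{\mathbb{Z}_2}$. These relations on $B$ are then pp-definable in $\Gamma^c$, so $\Gamma$ is rich. Hence (2) implies (3).
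\end{proof}

\section{Concluding Remarks and Future Research}

We have determined which conservative CSPs can be tested with a sublinear number of queries, and we have obtained the same classification for all finite languages under the linear Datalog conjecture. Example~\ref{ex} shows that the answer differs from the one for instances with quantified variables. Two questions remain.

\smallskip\noindent
{\bf Languages that are not conservative.}
Can the conjecture be avoided for all languages? Conservativity is used in Lemma~\ref{lem:reduce}, to confine a variable to its present value and its intended value. It is also used in Lemma~\ref{lem:q} and in~\eqref{eq:good} and~\eqref{eq:idem}. In the other direction, a language that is neither rich nor sublinear would refute Conjecture~\ref{conj}, by Theorem~\ref{thm:path}.

\smallskip\noindent
{\bf The number of queries.}
Since Lemma~\ref{lem:compact} uses compactness, Theorem~\ref{thm:main} gives no explicit rate for the $o(n)$ bound. Conjecture~\ref{conj} predicts $O(n^{1-\gamma})$, and it would be interesting to prove this directly for conservative languages. One may also ask for the best exponent $\gamma$, already for the language of Example~\ref{ex}.

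\begin{thebibliography}{99}

\bibitem{bkw} L.~Barto, M.~Kozik, and R.~Willard. Near unanimity constraints have bounded pathwidth duality. In {\em Proc.\ LICS}, 2012.

\bibitem{bhr} E.~Ben-Sasson, P.~Harsha, and S.~Raskhodnikova. Some 3CNF properties are hard to test. {\em SIAM Journal on Computing}, 35(1), 2005.

\bibitem{by} A.~Bhattacharyya and Y.~Yoshida. An algebraic characterization of testable Boolean CSPs. In {\em Proc.\ ICALP}, 2013.

\bibitem{bkkr} V.~G. Bodnarchuk, L.~A. Kaluzhnin, V.~N. Kotov, and B.~A. Romov. Galois theory for Post algebras I, II. {\em Cybernetics}, 5, 1969.

\bibitem{cvy} H.~Chen, M.~Valeriote, and Y.~Yoshida. Testing assignments to constraint satisfaction problems. In {\em Proc.\ FOCS}, 2016. See also: Constant-query testability of assignments to constraint satisfaction problems, {\em SIAM Journal on Computing}, 48(3), 2019.

\bibitem{dalmau} V.~Dalmau. Linear Datalog and bounded path duality of relational structures. {\em Logical Methods in Computer Science}, 1(1), 2005.

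\bibitem{fischer} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. In {\em Proc.\ STOC}, 2002.

\bibitem{geiger} D.~Geiger. Closed systems of functions and predicates. {\em Pacific Journal of Mathematics}, 27(1), 1968.

\bibitem{hm} D.~Hobby and R.~McKenzie. {\em The Structure of Finite Algebras}. American Mathematical Society, 1988.

\bibitem{jlr} P.~Jonsson, V.~Lagerkvist, and B.~Roy. Time complexity of constraint satisfaction via universal algebra. In {\em Proc.\ MFCS}, 2017.

\bibitem{lt} B.~Larose and P.~Tesson. Universal algebra and hardness results for constraint satisfaction problems. {\em Theoretical Computer Science}, 410(18), 2009.

\bibitem{post} E.~Post. {\em The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.

\bibitem{yoshida} Y.~Yoshida. Testing list $H$-homomorphisms. {\em Computational Complexity}, 25(4), 2016.

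\end{thebibliography}

\appendix
\section{Additional Proofs for Section~\ref{sec:general}}
\label{app}

Following~\cite{bhr}, we use random sparse systems of linear equations. Each equation states that a sum of variables is zero, and a variable may occur in it more than once. We write $\mathbf{1}_j$ for the $j$th unit vector.

\begin{lemma}\label{lem:ldpc}
For every prime $p$ there are constants $C,\alpha,\eta>0$ such that the following holds for all large $m$. There is a system of $m$ equations in $N=Cm$ variables, with matrix $H$ over $\F_p$, in which each variable occurs five or six times and which has these properties.
\begin{enumerate}
\item If $U$ is a set of variables with $1\leq|U|\leq\alpha m$, then at least two equations contain exactly one occurrence of a variable from $U$.
\item If $Q$ is the set of variables occurring in some set of at most $\eta m$ equations, then for all but at most $m/50$ indices $j$ there is a vector $y$ with $Hy=\mathbf{1}_j$ and $y|_Q=0$.
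\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\lceil3200\ln p\rceil$. Each variable picks six equations independently and uniformly. It is added to the first five, and to the sixth with probability $1/2$.

Let $|U|=u$, and expose the $6u$ picks of $U$ in order. A pick is a collision if its equation has already been picked by $U$. Whatever the earlier picks, this has probability at most $6u/m$. If there are fewer than $2u$ collisions, then at least $5u-2(2u-1)\geq2$ picks are among the first five of their variable and share their equation with no other pick of $U$. Hence (1) fails with probability at most
\[\sum_{1\leq u\leq\alpha m}\Bigl(\frac{eN}{u}\Bigr)^u2^{6u}\Bigl(\frac{6u}{m}\Bigr)^{2u}=\sum_{1\leq u\leq\alpha m}\Bigl(\frac{2304\,eCu}{m}\Bigr)^u,\]
which is at most $1/3$ for small $\alpha$.

Let $\lambda\in\F_p^m$ have at least $m/100$ nonzero entries. The entries of $\lambda H$ are independent, and considering the sixth pick shows that each is nonzero with probability at least $1/200$. By the Chernoff bound, fewer than $N/400$ entries are nonzero with probability at most $e^{-N/1600}\leq p^{-2m}$. So, except with probability $p^{-m}$, this happens for no such $\lambda$. Furthermore, the probability that some set of at most $\eta m$ equations is picked at least $N/400$ times is at most $2^m2^{6N}\eta^{N/400}$, which is at most $2^{-m}$ for small $\eta$. Fix a system avoiding all three failures.

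If $Q$ is as in (2), then $|Q|<N/400$. Let $\Lambda$ be the space of vectors $\lambda$ such that $\lambda H$ vanishes outside $Q$. Each vector in $\Lambda$ has fewer than $m/100$ nonzero entries. At any coordinate where $\Lambda$ is not identically zero, at least half of its vectors are nonzero. Hence there are fewer than $m/50$ such coordinates. For every other coordinate $j$, the vector $\mathbf{1}_j$ is orthogonal to $\Lambda$, so it lies in the span of the columns of $H$ outside $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Gamma^c$ pp-interpret $\Delta$, where $\Delta$ is $\lin_G$ or $\horn$. In the first case, choose a prime $p$ dividing $|G|$ and regard $\F_p$ as a subgroup of $G$. In the second case, let $p=2$. Take the system from Lemma~\ref{lem:ldpc}. We construct an instance and, for each $a\in\F_p^N$, an {\em intended} assignment, which is a solution when $Ha=0$.

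\smallskip\noindent
{\em An instance of $\CSP(\Delta)$.}
For $\lin_G$, use {\em main} variables $x_1,\dots,x_N$. For each nonempty equation $x_{u_1}+\dots+x_{u_\ell}=0$, introduce variables $z_0,\dots,z_\ell$ and the constraints $z_0=0$, $z_\ell=0$, and $z_{i-1}+x_{u_i}=z_i$ for $1\leq i\leq\ell$. The intended assignment gives $x_u$ the value $a_u$, gives $z_0$ and $z_\ell$ the value $0$, and gives the other $z_i$ the partial sums.

For $\horn$ we use indicator variables, as in~\cite{by}. Replace each variable $v$ above by $[v=0]$ and $[v=1]$, and forbid that both are true, using one further variable constrained to be false. Constrain $[z_0=0]$ and $[z_\ell=0]$ to be true. For each ternary constraint and each tuple satisfying it, let any two of the three corresponding indicators imply the third. The main variables are the indicators of $x_1,\dots,x_N$, and the intended assignment indicates the values above. In both cases, intended assignments satisfy all unary constraints.

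Suppose that $Ha=\mathbf{1}_j$, and let $g$ be a solution. Let $U$ be the set of indices $u$ with $g(x_u)\neq a_u$ or, for $\horn$, with $g([x_u=a_u])=0$. If $U$ is empty, then propagating the partial sums along equation $j$ gives a contradiction. If $1\leq|U|\leq\alpha m$, then some equation other than $j$ contains exactly one occurrence of a variable $x_u$ with $u\in U$. Propagating from both ends of this equation shows that $u\notin U$, again a contradiction. So $g$ differs from the intended assignment on more than $\alpha m$ main variables.

\smallskip\noindent
{\em An instance of $\CSP(\Gamma)$.}
Let $\phi\colon F\to E$, with $F\subseteq D^k$, be the pp-interpretation. Replace each variable by a block of $k$ variables constrained by the pp-definition of $F$, and replace each constraint by the pp-definition of its preimage. All quantified variables become ordinary variables. Introduce a variable $y_d$ for each $d\in D$, and replace each constant constraint $\{d\}(y)$ by the equality $y=y_d$. Within each copy of a definition, eliminate the formerly quantified variables that are equated with other variables. The remaining equalities involve only block variables and the variables $y_d$.

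The intended assignment gives $y_d$ the value $d$, and represents each value in $E$ by a fixed preimage in $F$. It extends to each satisfied definition by a fixed rule, and to each violated one by fixed arbitrary values. It satisfies all the remaining equalities. Indeed, a violated constraint is ternary, an equality involves at most two of its blocks, and any two arguments of $x+y=z$ or of $x\wedge y\to z$ can take any pair of values.

Give each $y_d$ weight $1/(2|D|)$, and spread weight $1/2$ evenly over the blocks of the at most $2N$ main variables. Finally, remove the equalities by identifying variables and adding their weights. The result is an instance of $\CSP(\Gamma)$ with $O(m)$ variables. The intended value of each variable is determined by the entries of $a$ occurring in a single equation.

Let $Ha=\mathbf{1}_j$. A solution with $y_d\neq d$ for some $d$ has distance at least $1/(2|D|)$ from the intended assignment. Any other solution is mapped by $\phi$ to a solution of the instance of $\CSP(\Delta)$, so its distance exceeds $\alpha m/(4Nk)=\alpha/(4Ck)$. Hence the intended assignment is $\varepsilon$-far for a constant $\varepsilon>0$.

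\smallskip\noindent
{\em The two distributions.}
In the positive distribution, $a$ is uniform subject to $Ha=0$. In the negative distribution, $j$ is uniform among the indices for which $Ha=\mathbf{1}_j$ is solvable, and $a$ is a uniform solution of that system.

Consider a tester making at most $\eta m$ queries, fix its random choices, and fix one sequence of queries and answers. Whether this sequence occurs depends only on $a|_Q$, where $Q$ is the set of variables of at most $\eta m$ equations. By Lemma~\ref{lem:ldpc}(2), for at least $49m/50$ indices $j$ the distribution of $a|_Q$ given $Ha=\mathbf{1}_j$ is the same as given $Ha=0$. The sequence is therefore at least $49/50$ times as likely in the negative distribution as in the positive one. Summing over the accepting sequences and averaging over the random choices, we find that the tester accepts the negative distribution with probability at least $\frac{49}{50}\cdot\frac23>\frac13$. This is impossible, so more than $\eta m=\Omega(n)$ queries are needed.
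\end{proof}

\end{document}
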